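\documentclass[12pt]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm,enumerate,hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Coro}[Thm]{Corollary}
\theoremstyle{remark}
\newtheorem{Rem}[Thm]{Remark}
\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ind}[1]{\mathbf 1_{\{#1\}}}
\newcommand{\vv}[1]{\boldsymbol{#1}}
\newcommand{\wb}[1]{\overline{#1}}
\newcommand{\calP}{\mathcal P}
\newcommand{\calC}{\mathcal C}
\newcommand{\qF}{\mathsf q_{F,p}}
\newcommand{\DD}{\mathsf D_{\beta,p}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\diam}{diam}

\begin{document}\sloppy

\title[Clustering of extremes at all scales]{Clustering of extremes at all scales for the stable-regenerative multiple-stable model}
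\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bai, Kulik and Wang showed that, for the positive stable-regenerative double-stable model with memory parameter $\beta<1/2$, the probability of an exceedance in a block of length $n^\rho$ is governed by a mesoscopic extremal index that is affine in $\rho$. We determine the block exceedance probability for every multiplicity $p\ge2$ and every $\beta\in(0,1)$, and for every tail index $\alpha\in(0,2)$ in the symmetric model. One formula, involving the volume of a polytope, holds uniformly in the block length and the threshold whenever the probability is small. In the subcritical regime the mesoscopic extremal index is an explicit polynomial in $\rho$ of degree at most $p-1$, the point process of clusters converges, and the anticlustering condition holds exactly for blocks of length $n^{o(1)}$. In the critical regime a new transition occurs at block lengths $n/\log^\gamma n$.
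\end{abstract}
\maketitle

\section{Introduction and main results}

\subsection{Extremal indices at three scales}
Let $(X_k)$ be a stationary regularly varying sequence with tail index $\alpha$. Write $M_d:=\max_{1\le k\le d}|X_k|$ and choose $b_n$ with $n\P(|X_1|>b_n)\to1$. Two numbers are commonly used to measure the clustering of extremes. The extremal index $\theta$ is macroscopic, and is defined by
\[
\lim_{n\to\infty}\P(M_n\le xb_n)=\exp(-\theta x^{-\alpha}),\qquad x>0.
\]
The candidate extremal index $\vartheta$ is microscopic, and is computed from the tail process of Basrak and Segers \cite{BS}. The two agree under anticlustering and mixing conditions \cite{KS}.

Bai and Wang \cite{BWtail,BWphase} found that $0<\theta<\vartheta$ for the stable-regenerative multiple-stable model in its subcritical regime. Bai, Kulik and Wang \cite{BKW} explained the gap by looking at intermediate scales. They considered multiplicity $p=2$, positive weights, $\alpha\in(0,1)$ and memory parameter $\beta\in(0,1/2)$. For $d_n=n^{\rho+o(1)}$ with $d_n\to\infty$ and $d_n=o(n)$, they proved
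\begin{equation}\label{eq:BKW}
\P(M_{d_n}>b_n)\sim(1-2\rho\beta)\,\vartheta\,\frac{d_n}n.
\end{equation}
They also proved that the point process of clusters converges. To our knowledge these are the only mesoscopic results for the model. The present paper contributes the following.
\begin{enumerate}[(i)]
\item We find the asymptotics of $\P(M_d>b)$ along every sequence of pairs $(d,b)$ for which this probability tends to zero. The result covers all $p\ge2$, all three regimes, and both the positive and the symmetric model.
\item We extend both main theorems of \cite{BKW} to the whole subcritical regime, under weaker assumptions on the renewal law, and identify the polynomial that replaces $1-2\rho\beta$.
\item We obtain the counterparts of \eqref{eq:BKW} in the critical and supercritical regimes.
\end{enumerate}

\subsection{The stable-regenerative multiple-stable model}
Fix an integer $p\ge2$ and write $[m]:=\{1,\dots,m\}$. Let $F$ be a distribution on $\N$ whose support has greatest common divisor one. We assume that
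\begin{equation}\label{eq:F}
\wb F:=1-F\ \text{ is regularly varying with index }-\beta,\qquad\beta\in(0,1).
\end{equation}
Let $\vv\tau\subset\N_0$ be the set of renewal times of a renewal process started at $0$ with inter-renewal law $F$, and put $u(k):=\P(k\in\vv\tau)$. The stationary renewal measure is the $\sigma$-finite measure
\[
\mu:=\sum_{j\ge1}\wb F(j-1)\,\P(j+\vv\tau\in\cdot\,)
\]
on subsets $R$ of $\N$. It satisfies $\mu(k\in R)=1$ for all $k\in\N$. Given $k\in R$, the set $R\cap[k,\infty)$ is a copy of $k+\vv\tau$ independent of $R\cap[k]$.

Let $\{(x_i,\varepsilon_i,R_i)\}$ be a Poisson process on $(0,\infty)\times\{\pm1\}\times2^{\N}$ with intensity $dx\otimes\P(\varepsilon\in\cdot)\otimes\mu$. We call its points \emph{atoms}. Throughout, one of the following holds:
\begin{itemize}
\item[(P)] $\alpha\in(0,1)$ and $\varepsilon\equiv1$;
\item[(S)] $\alpha\in(0,2)$ and $\varepsilon$ is a Rademacher variable.
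\end{itemize}
For a finite set $I$ of atoms put $y_I:=\prod_{i\in I}\varepsilon_ix_i^{-1/\alpha}$ and $R_I:=\bigcap_{i\in I}R_i$. The model is
\begin{equation}\label{eq:model}
X_k:=\sum_{|I|=p}y_I\ind{k\in R_I},\qquad k\in\N.
\end{equation}
The series is the almost sure limit, as $t\to\infty$, of its restriction to atoms with $x_i\le t$; see Lemma \ref{lem:light}. The sequence is stationary, and we extend it to $k\in\Z$ when needed.

Case (S) is the model of \cite{BWtail,BWphase}, and case (P) with $p=2$ is that of \cite{BKW}. These papers assume
\begin{equation}\label{eq:power}
\wb F(x)\sim\mathsf C_Fx^{-\beta}
\end{equation}
and Doney's condition $\sup_kkF(\{k\})/\wb F(k)<\infty$. We never use the latter, and we use \eqref{eq:power} only for explicit statements in the critical regime.

Put $\beta_q:=1-q(1-\beta)$. The model is \emph{subcritical}, \emph{critical} or \emph{supercritical} according as $\beta_p<0$, $\beta_p=0$ or $\beta_p>0$. Let $\vv\tau_{[q]}$ be the intersection of $q$ independent copies of $\vv\tau$, and set
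\[
\wb F_q(k):=\P(\vv\tau_{[q]}\cap[k]=\emptyset),\qquad g_q(d):=\sum_{k=0}^{d-1}\wb F_q(k),\qquad w_d:=g_1(d).
\]
Thus $g_q(d)$ is the $\mu^{\otimes q}$-measure of the event that $q$ renewal sets have a common point in $[d]$. If $\beta_p<0$, then $|\vv\tau_{[p]}|$ is geometric with parameter
\[
\qF:=\Big(\sum_{k\ge0}u(k)^p\Big)^{-1}\in(0,1),
\]
and $\vartheta=\qF$ \cite{BWtail}. The facts on renewals that we need are proved in Appendix \ref{sec:renewal}.

\subsection{Main results}
For $s\in\R^p$ and $A\subset[p]$ write $s_A:=\sum_{i\in A}s_i$. For a subset of a hyperplane $\{s_{[p]}=\mathrm{const}\}$, let $\vol$ be the Lebesgue measure of its projection on the first $p-1$ coordinates. Given $d\in\N$ and $b>0$, define
\[
\calP(d,b):=\Big\{s\in\R^p:\ s_{[p]}=\alpha\log b,\ \ s_B\ge\log\frac{g_p(d)}{g_{p-|B|}(d)}\ \text{ for all }\emptyset\ne B\subsetneq[p]\Big\}
\]
and
\[
\Lambda(d,b):=\frac{g_p(d)}{p!\,b^\alpha}\vol\calP(d,b),\qquad
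\kappa=\kappa(d,b):=\log\frac{b^\alpha}{g_p(d)},\qquad
\chi=\chi(d):=\log\frac{w_d^p}{g_p(d)}\ge0 .
\]

\begin{Thm}\label{thm:uniform}
Let $p\ge2$ and $\beta\in(0,1)$, and assume {\rm(P)} or {\rm(S)}. Along every sequence of pairs $(d,b)$ with $\kappa(d,b)\to\infty$,
\[
\P(M_d>b)\sim1-e^{-\Lambda(d,b)}.
\]
In case {\rm(S)} the same holds for $\max_{k\le d}X_k$, with $\Lambda/2$ in place of $\Lambda$. Moreover, $\P(M_d>b)$ can tend to zero only if $\kappa(d,b)\to\infty$.
\end{Thm}

Taking $d=1$ recovers the known marginal tail \cite{SS}. In particular, $n\P(|X_1|>xb_n)\to x^{-\alpha}$ for
\[
b_n:=\Big(\frac{n\log^{p-1}n}{p!\,(p-1)!}\Big)^{1/\alpha}.
\]

We turn to the subcritical regime. Let $(V_1,\dots,V_p)$ be uniform on the simplex $\Delta:=\{s\in[0,\infty)^p:s_{[p]}=1\}$. For $\rho\in[0,1]$ set
\begin{equation}\label{eq:D}
\vartheta_\rho:=\qF\,\DD(\rho),\qquad \DD(\rho):=\P\Big(\sum_{i=1}^p\min\{V_i,\rho(1-\beta)\}\ge\rho\Big).
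\end{equation}
Lemma \ref{lem:D} shows that $\DD$ is positive and strictly decreasing, and that
\begin{equation}\label{eq:Dpoly}
\DD(\rho)=1+\sum_{m\ge1:\,\beta_m>0}\binom pm\sum_{l=0}^{m-1}(-1)^{m-l}\binom{m-1}l\binom{p-1}l(1-\rho)^l(\rho\beta_m)^{p-1-l}.
\end{equation}
For $\beta\le1/2$ this is $1-p(\rho\beta)^{p-1}$, which gives \eqref{eq:BKW} when $p=2$. The endpoints are $\vartheta_0=\vartheta$ and $\vartheta_1=\theta$, the extremal index computed in \cite{BWphase}.

To describe clusters, let $\widetilde\ell_0$ be the space of sequences indexed by $\Z$ and vanishing at $\pm\infty$, modulo shifts, with the metric induced by $\|\cdot\|_\infty$. Put $S:=\widetilde\ell_0\setminus\{\vv0\}$. Finite vectors are padded with zeros. Vague convergence of measures, and convergence in distribution of random measures, are tested on nonnegative bounded Lipschitz functions that vanish near $\vv0$; see \cite[Theorems 7.1.17 and B.1.17]{KS}. Write
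\[
\vv X_{d,j}:=(X_{(j-1)d+1},\dots,X_{jd}),\qquad \vv Q:=\big(\ind{k\in\vv\tau_{[p]}}\big)_{k\in\Z}.
\]
Let $\nu$ be the image of $dv\otimes\P(\varepsilon\in\cdot)$ under $(v,\varepsilon)\mapsto\varepsilon v^{-1/\alpha}$, $v>0$, so that $\nu(|z|>x)=x^{-\alpha}$.

\begin{Thm}\label{thm:meso}
Let $\beta_p<0$, and suppose
\begin{equation}\label{eq:dn}
d_n\to\infty,\qquad d_n=o(n),\qquad \log d_n/\log n\to\rho\in[0,1].
\end{equation}
Then $\P(M_{d_n}>xb_n)\sim\vartheta_\rho x^{-\alpha}d_n/n$ for all $x>0$. Furthermore,
\[
\frac n{d_n}\,\P\big(\vv X_{d_n,1}/b_n\in\cdot\,\big)\longrightarrow\vartheta_\rho\int\P(z\vv Q\in\cdot\,)\,\nu(dz)\quad\text{vaguely on }S.
\]
\end{Thm}

Below, $(\Gamma_\ell)$ are the arrival times of a standard Poisson process, the $U_\ell$ are uniform on $[0,1]$, and $\varepsilon_\ell,\vv Q_\ell$ are copies of $\varepsilon,\vv Q$. All of these are independent.

\begin{Thm}\label{thm:PP}
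Let $\beta_p<0$, $d_n\to\infty$, $d_n=o(n)$ and $k_n:=\lfloor n/d_n\rfloor$. Then, on $S\times[0,1]$,
\[
\sum_{j=1}^{k_n}\delta_{(\vv X_{d_n,j}/b_n,\ j/k_n)}\Rightarrow\sum_{\ell\ge1}\delta_{(\varepsilon_\ell(\Gamma_\ell/\vartheta_1)^{-1/\alpha}\vv Q_\ell,\ U_\ell)}.
\]
\end{Thm}

The volume is explicit in the other two regimes as well.

\begin{Thm}\label{thm:crit}
Let $\beta_p\ge0$. As $\kappa\to\infty$,
\begin{equation}\label{eq:Lcrit}
\Lambda(d,b)\sim\frac{g_p(d)}{p!\,(p-1)!\,b^\alpha}\sum_{j=0}^{p-1}\binom{p-1}j^2\kappa^j\chi^{p-1-j}.
\end{equation}
\begin{enumerate}[(i)]
\item If $\beta_p>0$, then $\P(M_d>b)\sim e^{-\kappa}\kappa^{p-1}/(p!\,(p-1)!)$ as $\kappa\to\infty$.
\item Suppose $\beta_p=0$ and \eqref{eq:power} holds. Put
\[
\mathsf c:=\big(\mathsf C_F\Gamma(\beta)\Gamma(1-\beta)\big)^p,\qquad c_n:=\Big(\frac{\mathsf c\,n(\log\log n)^{p-1}}{p!\,(p-1)!\,\log n}\Big)^{1/\alpha}.
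\]
If $d_n=o(n)$ and $\log(n/d_n)/\log\log n\to\gamma\in[0,\infty)$, then
\[
\P(M_{d_n}>xc_n)\sim x^{-\alpha}\,\frac{d_n}n\sum_{j=0}^{p-1}\binom{p-1}j^2\gamma^j,\qquad x>0.
\]
\end{enumerate}
\end{Thm}

The sequence $c_n$ normalizes $M_n$ in the critical regime \cite{BWphase}. So part (ii) is the critical analogue of \eqref{eq:BKW}, with the transition occurring at block lengths $n/\log^\gamma n$.

\subsection{Comments}
First, the polytope has a simple meaning. A large value is typically produced by $p$ atoms whose logarithmic weights $s_i=-\log x_i$ add up to about $\alpha\log b$. Up to logarithmic factors, $g_{|A|}(d)e^{-s_A}$ is the expected number of sets of $|A|$ atoms that are as heavy as those indexed by $A$ and have a common renewal in the block. The constraints defining $\calP(d,b)$ say that this number is smallest for $A=[p]$. When a constraint fails, the configuration contains a part that is rarer than the whole, and such configurations contribute negligibly to the probability. The same principle governs subgraph probabilities in random graphs \cite[Chapter 3]{JLR}.

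Second, $\vartheta_\rho$ determines the logarithmic distance from one exceedance to the next.

\begin{Coro}\label{coro:gap}
Let $\beta_p<0$, and let $d_n\le m_n$ satisfy \eqref{eq:dn} with exponents $\rho$ and $\rho'$. Then
\[
\P\big(M_{m_n}\le b_n\bigm| |X_0|>b_n\big)\to\vartheta_{\rho'},\qquad
\P\Big(\max_{d_n<k\le d_n+m_n}|X_k|\le b_n\Bigm| M_{d_n}>b_n\Big)\to\frac{\vartheta_{\rho'}}{\vartheta_\rho}.
\]
\end{Coro}

This quantifies the dependence between blocks noted in \cite[Remark 3.2]{BKW}. We do not determine the exact joint exceedance probability of two prescribed distant blocks.

Third, recall the anticlustering condition $\mathcal{AC}(d_n,b_n)$:
\[
\lim_{m\to\infty}\limsup_{n\to\infty}\P\Big(\max_{m\le|j|\le d_n}|X_j|>xb_n\Bigm||X_0|>yb_n\Big)=0\quad\text{for all }x,y>0.
\]
It was known to hold for $d_n=o(\log n)$ \cite{BWtail} and, in the setting of \cite{BKW}, to fail for $d_n\ge n^\epsilon$. We close this gap.

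\begin{Coro}\label{coro:AC}
Let $\beta_p<0$ and $d_n\to\infty$. Then $\mathcal{AC}(d_n,b_n)$ holds if and only if $\log d_n=o(\log n)$.
\end{Coro}

Fourth, we obtain limit theorems for the exceedances and the partial sums. If $\beta_p<0$, put $a_n:=b_n$, $\lambda:=\vartheta_1$ and $G:=\qF|\vv\tau_{[p]}|$. If $\beta_p=0$ and \eqref{eq:power} holds, put $a_n:=c_n$ and $\lambda:=1$, and let $G$ be standard exponential. In these two cases $\wb F_p(n)\to\qF$ and $\wb F_p(n)\sim\mathsf c/\log n$, respectively.

\begin{Coro}\label{coro:sums}
In either case let $z_\ell:=\varepsilon_\ell(\Gamma_\ell/\lambda)^{-1/\alpha}$, and let $G_\ell$ be copies of $G$, independent of each other and of everything else. Then, on $(\R\setminus\{0\})\times[0,1]$,
\[
\wb F_p(n)\sum_{k=1}^n\delta_{(X_k/a_n,\,k/n)}\Rightarrow\sum_{\ell\ge1}G_\ell\,\delta_{(z_\ell,U_\ell)}.
\]
Moreover, in the sense of finite-dimensional distributions on $[0,1]$,
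\[
\frac{\wb F_p(n)}{a_n}\sum_{k\le nt}X_k\Rightarrow\sum_{\ell\ge1}G_\ell z_\ell\ind{U_\ell\le t}.
\]
\end{Coro}

The last limit is an $\alpha$-stable L\'evy process. Partial sums were treated in \cite{BOW} for $\beta_p>0$, and in \cite{BKW} for $p=2$, $\beta<1/2$ in case (P).

\begin{Rem}
The scheme of de-aggregation, two-moment Poisson approximation and truncation is due to \cite{BWphase,BKW}. The fact that the leading term determines the tail of a multiple stable series is due to Samorodnitsky and Szulga \cite{SS}. The main new ingredients here are the selection of tuples by $\calP(d,b)$ and an overlap inequality valid for every renewal law (Lemma \ref{lem:overlap}). Together they give an error that is small relative to $\Lambda(d,b)$, so that one approximation serves all scales. The supercritical regime with bounded $\kappa$ lies outside its scope: there the limit is not Poissonian, and it was found in \cite{BWphase}.
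\end{Rem}

\emph{Organization.} Section \ref{sec:approx} proves the Poisson cluster approximation, and Section \ref{sec:proofs} deduces the results above from it. The appendices contain renewal estimates and volume computations. Positive constants $c,C$ may change from line to line and never depend on $d$, $b$ or $n$. We write $A\asymp B$ if $cB\le A\le CB$.

\section{Poisson approximation of clusters of extremes}\label{sec:approx}

Throughout this section $(d,b)$ runs along a sequence with $\kappa\to\infty$. We abbreviate $g_q=g_q(d)$, $w=w_d$ and $\Lambda=\Lambda(d,b)$, and put
\[
L:=\alpha\log b=\kappa+\log g_p,\qquad\sigma:=\kappa+\chi.
\]
Since $1\le g_p\le d$, for large $\kappa$ we have
\begin{equation}\label{eq:Lsigma}
L\le\sigma(1+\log d),\qquad\text{and}\qquad L\asymp\sigma\ \text{ if }\beta_p<0 .
\end{equation}
The second relation holds because $g_p\asymp d$ and $c\log d-C\le\chi\le p\log d$ when $\beta_p<0$, by Lemma \ref{lem:growth}.

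\subsection{A representation in logarithmic coordinates}
For $x\in(0,\infty)^p$ put
\[
s_i:=-\log x_i,\qquad v:=b^\alpha x_1\cdots x_p,\qquad\bar s_i:=s_i+\frac1p\log v .
\]
Then $\bar s$ lies in the hyperplane $\{\bar s_{[p]}=L\}$. The map $s\mapsto(\bar s_1,\dots,\bar s_{p-1},s_{[p]})$ has Jacobian one, so
\begin{equation}\label{eq:cov}
dx_1\cdots dx_p=b^{-\alpha}\,dv\,\vol(d\bar s).
\end{equation}
For $t\in\R$ define
\[
\calP_t:=\{s:\ s_{[p]}=L,\ \ s_A\le\kappa+\log g_{|A|}+t\ \text{ for all }\emptyset\ne A\subsetneq[p]\}.
\]
Passing to complements shows that $\calP_0=\calP(d,b)$.

\begin{Lem}\label{lem:poly}
For large $\kappa$ the following hold.
\begin{enumerate}[(i)]
\item $\vol\calP_0\asymp\sigma^{p-1}$, and hence $\Lambda\asymp e^{-\kappa}\sigma^{p-1}$.
\item $|s_i-s_j|\le2\sigma$ on $\calP_0$, and $\vol\calP_t\le C(\sigma+t)^{p-1}$ for $t\ge0$.
\item Changing each bound $\kappa+\log g_q$ by $o(\sigma)$ multiplies $\vol\calP_0$ by $1+o(1)$.
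\end{enumerate}
\end{Lem}
\begin{proof}
Translate by $-(L/p,\dots,L/p)$. Then $\calP_t$ becomes $\{y:y_{[p]}=0,\ y_A\le m_{|A|}+t\}$, where
\[
m_q:=\Big(1-\frac qp\Big)\kappa+\log g_q-\frac qp\log g_p,\qquad1\le q<p.
\]
By $g_q\le w^q$ and \eqref{eq:concave}, we have $c\sigma\le m_q\le\sigma$. The polytope $\{y:y_{[p]}=0,\ y_A\le1\}$ has positive volume and lies in $[-1,1]^p$. Comparison with its dilates gives (i) and (ii). In (iii), the perturbed polytope lies between two dilates of the original one with ratios $1\pm o(1)$.
\end{proof}

\subsection{Overview of the proof}
Let $J$ be independent of $\vv\tau_{[p]}$, with $\P(J=k)=\wb F_p(k-1)/g_p$ for $k\in[d]$. Put
\begin{equation}\label{eq:cluster}
\calC^{(d)}:=(J+\vv\tau_{[p]})\cap[d].
\end{equation}
By Lemma \ref{lem:basic}, this has the law of $R_{[p]}\cap[d]$ under $\mu^{\otimes p}$, conditioned to be nonempty.

Say that a set $I$ of atoms \emph{hits} if $R_I\cap[d]\ne\emptyset$. Fix $\epsilon\in(0,1)$ and put $v_0:=\epsilon^{-\alpha}$. A set of $p$ atoms is \emph{active} if it hits and $|y_I|>\epsilon b$. The last inequality is equivalent to $v<v_0$.

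\begin{Thm}\label{thm:approx}
On an extension of the probability space there is a Poisson process $\zeta=\sum_\ell\delta_{(z_\ell,\calC_\ell)}$ with intensity
\[
\Lambda\,\ind{|z|>\epsilon}\,\nu(dz)\otimes\P(\calC^{(d)}\in\cdot\,)
\]
such that, outside an event of probability $o(\Lambda)$:
\begin{enumerate}[(a)]
\item the points of $\zeta$ are the pairs $(y_I/b,R_I\cap[d])$ with $I$ active;
\item the sets $\calC_\ell$ are pairwise disjoint;
\item $\max_{k\le d}\big|X_k/b-\sum_\ell z_\ell\ind{k\in\calC_\ell}\big|\le2\epsilon$.
\end{enumerate}
\end{Thm}

Put $K:=\sqrt\sigma$, and call an active set \emph{regular} if $\bar s\in\calP_{-K}$. This does not depend on the labelling of its atoms. \textbf{The proof has three steps.}
\begin{enumerate}[(i)]
\item (De-aggregation) All active sets are regular, and no two of them share an atom.
\item (Poisson approximation) The regular sets form a Poisson process, up to a small error in total variation.
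\item (Truncation) Each $X_k$ is close to the largest term of its series.
\end{enumerate}
Each step fails with probability $o(\Lambda)$. In this section constants may depend on $\epsilon$.

\subsection{De-aggregation}
Call a set $I$ of $q$ atoms, $1\le q<p$, \emph{exceptional} if it hits and
\[
s_I:=-\sum_{i\in I}\log x_i>\kappa+\log g_q .
\]

\begin{Lem}\label{lem:exc}
The probability that there is an exceptional set is at most $Ce^{-\kappa}\sigma^{p-2}=o(\Lambda)$.
\end{Lem}
\begin{proof}
The expected number of exceptional singletons is $w\,e^{-\kappa-\log w}=e^{-\kappa}$. Let $I$ be an exceptional set of size $q\ge2$ that is minimal under inclusion. Its subsets hit, and for $i\in I$ neither $\{i\}$ nor $I\setminus\{i\}$ is exceptional. Hence
\[
\log(g_q/g_{q-1})<s_i\le\kappa+\log w .
\]
By Lemma \ref{lem:basic}, $wg_{q-1}/g_q\le w^q/g_q\le w^p/g_p$, so this interval has length at most $\sigma$. We apply the Mecke formula and integrate over $s_1,\dots,s_{q-1}$ and $s_I$. The expected number of minimal exceptional sets of size $q$ is then at most
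\[
g_q\,\sigma^{q-1}\int_{\kappa+\log g_q}^\infty e^{-t}\,dt=e^{-\kappa}\sigma^{q-1}.
\]
Sum over $q<p$ and use Lemma \ref{lem:poly}(i).
\end{proof}

Let $\mathsf m$ be the intensity measure of the atoms. For $1\le q<p$ put
\[
r_q:=\int\Big(\int\ind{\{a_1,\dots,a_p\}\text{ is regular}}\,\mathsf m(da_{q+1})\cdots\mathsf m(da_p)\Big)^2\mathsf m(da_1)\cdots\mathsf m(da_q).
\]

\begin{Lem}\label{lem:rq}
We have $r_q=o(\Lambda)$ for $1\le q<p$.
\end{Lem}
\begin{proof}
Regularity is the conjunction of a condition on the $R_i$ and the condition
\[
x\in E:=\{v<v_0,\ \bar s\in\calP_{-K}\}.
\]
So $r_q$ is a product of two factors. The first is $\Psi_q(d)\le32g_p^2/g_q$, by Lemma \ref{lem:overlap}. The second is at most
\[
\mathrm{Leb}(E)\cdot\sup_{x_1,\dots,x_q}\int\ind{x\in E}\,dx_{q+1}\cdots dx_p .
\]
By \eqref{eq:cov}, $\mathrm{Leb}(E)\le Cb^{-\alpha}\sigma^{p-1}$. For $x\in E$ and $\emptyset\ne B\subsetneq[p]$ we have
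\begin{equation}\label{eq:sB}
s_B\ge\log(g_p/g_{p-|B|})+K-\log v_0,\qquad |s_i-s_j|\le2\sigma .
\end{equation}
Take $B=\{q+1,\dots,p\}$, and integrate $e^{-s_B}$ over $s_B$ and the differences $s_i-s_p$, $q<i<p$. This bounds the supremum by $C\sigma^{p-q-1}e^{-K}g_q/g_p$. Altogether,
\[
r_q\le Cg_pb^{-\alpha}\sigma^{p-1}\cdot\sigma^{p-2}e^{-\sqrt\sigma}=o(\Lambda).\qedhere
\]
\end{proof}

For each $k$, consider the atoms with $k\in R_i$. Since $\mu(k\in R)=1$, their marks $x_i$ form a standard Poisson process, and we number these atoms by increasing $x_i$. Let $Y_k:=y_{\{1,\dots,p\}}$ and $Y_k':=|y_{\{1,\dots,p-1,p+1\}}|$. Then $Y_k$ is the term of \eqref{eq:model} with the largest modulus, and $Y_k'$ is the second largest modulus.

\begin{Prop}\label{prop:deagg}
Outside an event of probability $o(\Lambda)$, all active sets are regular and pairwise disjoint. In particular, for every $\epsilon\in(0,1)$,
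\begin{equation}\label{eq:second}
\P\Big(\max_{k\le d}Y_k'>\epsilon b\Big)=o(\Lambda).
\end{equation}
\end{Prop}
\begin{proof}
An active set without exceptional subsets satisfies $\bar s\in\calP_{\log v_0}$. By \eqref{eq:cov} and Lemma \ref{lem:poly}(iii), the expected number of active sets with $\bar s\in\calP_{\log v_0}\setminus\calP_{-K}$ is
\[
\frac{g_pv_0}{p!\,b^\alpha}\big(\vol\calP_{\log v_0}-\vol\calP_{-K}\big)=o(\Lambda).
\]
With Lemma \ref{lem:exc}, this shows that all active sets are regular outside an event of probability $o(\Lambda)$. The expected number of pairs of regular sets with exactly $q$ common atoms is at most $r_q=o(\Lambda)$. Finally, if $Y_k'>\epsilon b$, then the sets defining $Y_k$ and $Y_k'$ are both active, and they share $p-1\ge1$ atoms.
\end{proof}

\subsection{Poisson approximation}
We use a theorem of Decreusefond, Schulte and Th\"ale \cite[Theorem 3.1]{DST}, in the following form. Consider a Poisson process with $\sigma$-finite intensity $\mathsf m$, and a symmetric measurable map $f$ defined on a symmetric set $D$ of $p$-tuples. The state space and the target space are locally compact, second countable and Hausdorff. Let $\zeta^\circ$ be the point process of the values of $f$ on the unordered $p$-tuples of distinct points that lie in $D$. If $\zeta$ is a Poisson process with finite intensity, then
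\begin{equation}\label{eq:DST}
d_{\rm TV}(\zeta^\circ,\zeta)\le d_{\rm TV}(\E\zeta^\circ,\E\zeta)+\frac{2^{p+1}}{p!}\max_{1\le q<p}\int\Big(\int\mathbf 1_D\,d\mathsf m^{\otimes(p-q)}\Big)^2d\mathsf m^{\otimes q}.
\end{equation}
The left side is the total variation distance between the laws, and the first term on the right is that between the intensity measures.

\begin{Prop}\label{prop:poisson}
Let $\zeta^\circ:=\sum_{I\text{ regular}}\delta_{(y_I/b,\,R_I\cap[d])}$, and let $\zeta$ have the law given in Theorem \ref{thm:approx}. Then $d_{\rm TV}(\zeta^\circ,\zeta)=o(\Lambda)$.
\end{Prop}
\begin{proof}
By \eqref{eq:sB} and $g_p\ge g_{p-1}$, the atoms of regular sets have $x_i\le1$ for large $\kappa$. Only $R_i\cap[d]$ matters, so the state space may be taken to be the product of $(0,1]$ and a finite set. A product of $p$ independent signs has the law of $\varepsilon$, and $|y_I|/b=v^{-1/\alpha}$. Thus \eqref{eq:cov} gives
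\[
\E\zeta^\circ=\frac{\vol\calP_{-K}}{\vol\calP_0}\,\E\zeta .
\]
The ratio tends to one by Lemma \ref{lem:poly}(iii), and $\E\zeta$ has total mass $v_0\Lambda$. Now apply \eqref{eq:DST} and Lemma \ref{lem:rq}.
\end{proof}

\subsection{Truncation}

\begin{Lem}\label{lem:light}
Let $x_0\in(0,1]$ and $j,k\in\N$. Consider the $j$-th elementary symmetric polynomial in the numbers $\varepsilon_ix_i^{-1/\alpha}$ with $k\in R_i$ and $x_0<x_i\le t$. As $t\to\infty$ it converges almost surely. Its limit $e_{j,k}$ satisfies
\[
(\E|e_{j,k}|^r)^{1/r}\le C_{j,r}\,x_0^{-j/\alpha}\qquad\text{for all }r\ge1 .
\]
\end{Lem}
\begin{proof}
Let $P_l$ be the $l$-th power sum of these numbers. It converges absolutely as $t\to\infty$, except possibly for $l=1$ in case (S), when it is an $L^2$-bounded martingale in $t$. The $m$-th cumulant of $x_0^{l/\alpha}P_l$ in the limit is
\[
x_0\,\E(\varepsilon^{lm})\int_1^\infty y^{-lm/\alpha}\,dy ,
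\]
understood as zero if $lm=1$ in case (S). These cumulants are bounded uniformly in $x_0\le1$, and therefore so are all moments of $x_0^{l/\alpha}P_l$. By Newton's identities, the elementary symmetric polynomial is a fixed linear combination of products $P_{l_1}\cdots P_{l_h}$ with $l_1+\dots+l_h=j$. H\"older's inequality completes the proof.
\end{proof}

\begin{Prop}\label{prop:trunc}
For every $\delta\in(0,1)$, we have $\P(\max_{k\le d}|X_k-Y_k|>\delta b)=o(\Lambda)$.
\end{Prop}
\begin{proof}
We first assume that either $d=1$ or $\beta_p\ge0$.

\emph{Step 1: a decomposition.} Put $x_0:=w^{-1/2}\le1$. Call an atom \emph{heavy} if $x_i\le x_0$ and \emph{light} otherwise. Define
\begin{align*}
N&:=\max_{k\le d}\#\{\text{heavy atoms with }k\in R_i\},\\
Z_q&:=\max\{|y_I|:\ I\text{ is a set of }q\text{ heavy atoms that hits}\},\\
W_j&:=x_0^{-j/\alpha}+\max_{k\le d}|e_{j,k}|\ \ge1,
\end{align*}
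with $Z_0:=1$ and $\max\emptyset:=0$. Group the terms of $X_k$ by the number $q$ of heavy atoms they contain. For $q<p$ the group is bounded by $(N+1)^pZ_qW_{p-q}$.

If at least $p$ heavy atoms contain $k$, the group $q=p$ differs from $Y_k$ by at most $N^p\min(Y_k',Z_p)$. If exactly $q<p$ heavy atoms contain $k$, that group is empty and $|Y_k|\le Z_qW_{p-q}$. Hence
\begin{equation}\label{eq:decomp}
|X_k-Y_k|\le N^p\min(Y_k',Z_p)+2\sum_{q=0}^{p-1}(N+1)^pZ_qW_{p-q}.
\end{equation}

\emph{Step 2: moment bounds.} We have $\P(N\ge j)\le dx_0^j/j!$, and $w=d^{1-\beta+o(1)}$ as $d\to\infty$. So there is $j_0$ such that
\begin{equation}\label{eq:N}
\P(N\ge j)\le\frac C{d\,j!}\qquad\text{for all }j\ge j_0\text{ and }d\ge1.
\end{equation}
In particular, each moment of $N$ is bounded uniformly in $d$. Bounding a maximum by an $\ell^r$ norm, Lemma \ref{lem:light} gives
\begin{equation}\label{eq:W}
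\E W_j^\alpha\le C_r\,d^{\alpha/r}w^{j/2},\qquad r\ge2 .
\end{equation}
The variables $N$ and $W_j$ are independent.

Let $\phi:\N_0\to\{0\}\cup[1,\infty)$ be nondecreasing, and let $W\ge1$ be a function of the light atoms. Adding at most $p$ heavy atoms leaves $W$ unchanged and increases $N$ by at most $p$. Also, for $y\ge e^{-L}$ and $L\ge1$,
\[
\mathrm{Leb}\{x\in(0,1]^q:x_1\cdots x_q<y\}\le q\,yL^{q-1}.
\]
The Mecke formula therefore yields, for $1\le q\le p$ and $\delta'\in(0,1)$,
\begin{equation}\label{eq:mecke}
\P\big(\phi(N)WZ_q>\delta'b\big)\le q\,g_qL^{q-1}(\delta'b)^{-\alpha}\,\E\big[\phi(N+p)^\alpha W^\alpha\big].
\end{equation}

\emph{Step 3: the sum in \eqref{eq:decomp}.} Use \eqref{eq:mecke} for $q\ge1$ and Markov's inequality for $q=0$. By $g_q\le w^q$ and \eqref{eq:W}, for each $q<p$,
\[
\P\big((N+1)^pZ_qW_{p-q}>\delta'b\big)\le C_{r,\delta'}\,w^{p-1/2}d^{\alpha/r}b^{-\alpha}L^{p-2}.
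\]
By \eqref{eq:Lsigma} and Lemma \ref{lem:poly}(i), the right side is at most
\[
C_{r,\delta'}\,\frac\Lambda\sigma\cdot\frac{w^p}{g_p}\,w^{-1/2}d^{\alpha/r}(1+\log d)^{p-2}.
\]
The factor after the dot equals one if $d=1$. If $\beta_p\ge0$, then $w^p/g_p=d^{o(1)}$ by Lemma \ref{lem:growth}, so this factor is bounded in $d$ for large $r$. In both cases the probability is $o(\Lambda)$.

\emph{Step 4: the first term in \eqref{eq:decomp}.} Fix $m\ge j_0+p$. If $N^p\min(Y_k',Z_p)>\delta'b$ for some $k\le d$, then
\[
\max_{k\le d}Y_k'>\delta'm^{-p}b\qquad\text{or}\qquad N^p\ind{N>m}Z_p>\delta'b .
\]
The first event has probability $o(\Lambda)$ by \eqref{eq:second}. By \eqref{eq:mecke}, \eqref{eq:N} and \eqref{eq:Lsigma}, the second has probability at most
\[
C_{\delta'}\,\Lambda\,\frac{(1+\log d)^{p-1}}d\sum_{j>m-p}\frac{(j+p)^{p\alpha}}{j!}.
\]
Divide by $\Lambda$, take the upper limit along the sequence, and let $m\to\infty$. With $\delta'=\delta/(2p+1)$, this proves the proposition when $d=1$ or $\beta_p\ge0$.

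Finally, let $\beta_p<0$. The law of $X_k-Y_k$ does not depend on $k$, and $\kappa(1,b)=L\to\infty$. By the case $d=1$ and a union bound, the probability in question is $o(d\,b^{-\alpha}L^{p-1})$. This is $o(\Lambda)$ because $g_p\asymp d$ and $L\asymp\sigma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:approx}]
Couple $\zeta^\circ$ and $\zeta$ maximally. Propositions \ref{prop:deagg} and \ref{prop:poisson} give (a). On the event $\{\max_{k\le d}Y_k'\le\epsilon b\}$, each $k\le d$ belongs to $R_I$ for at most one active set $I$. This gives (b), and also
\[
b\sum_\ell z_\ell\ind{k\in\calC_\ell}=Y_k\ind{|Y_k|>\epsilon b}.
\]
Proposition \ref{prop:trunc} with $\delta=\epsilon$ now gives (c).
\end{proof}

\section{Convergence of clusters}\label{sec:proofs}

\subsection{Block exceedance probabilities}
\begin{proof}[Proof of Theorem \ref{thm:uniform}]
Passing to subsequences, we may assume that $\Lambda$ is bounded or tends to infinity. In the first case, Theorem \ref{thm:approx} gives, for $\epsilon<1/3$,
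\[
1-e^{-\Lambda(1+2\epsilon)^{-\alpha}}-o(\Lambda)\le\P(M_d>b)\le1-e^{-\Lambda(1-2\epsilon)^{-\alpha}}+o(\Lambda).
\]
Let $\epsilon\downarrow0$. In the second case, fix $t>0$. The function $\Lambda(d,\cdot)$ is continuous and vanishes at infinity, so eventually there is $b'>b$ with $\Lambda(d,b')=t$. By the first case, $\liminf\P(M_d>b)\ge1-e^{-t}$, and $t$ is arbitrary. For the one-sided maximum, argue in the same way with the points $z_\ell>0$.

For the last assertion, put $b(d,t):=(e^tg_p(d))^{1/\alpha}$. What we have proved holds along every sequence with $\kappa\to\infty$, hence uniformly in $d$. With Lemma \ref{lem:poly}(i), it follows that for all large $t$,
\[
\inf_d\P\big(M_d>b(d,t)\big)\ge\tfrac12\big(1-\exp(-ce^{-t}t^{p-1})\big)>0 .
\]
By monotonicity in $b$, the same lower bound holds whenever $\kappa(d,b)\le t$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:crit}]
For $q<p$ we have $\beta_q>0$, so $\log g_q=q\log w+O(1)$ by Lemma \ref{lem:growth}. Put $z_i:=s_i-\log w$. By Lemma \ref{lem:poly}(iii), $\vol\calP(d,b)$ is asymptotic to the volume of
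\[
\{z:\ z_{[p]}=\kappa-\chi,\ \ z_A\le\kappa\ \text{ for all }\emptyset\ne A\subsetneq[p]\}.
\]
Lemma \ref{lem:RS} gives \eqref{eq:Lcrit}. If $\beta_p>0$, then $\chi$ is bounded, and (i) follows from Theorem \ref{thm:uniform}.

In (ii), Lemma \ref{lem:growth} gives $g_p(d)\sim\mathsf c\,d/\log d$ and $\chi(d)=\log\log d+O(1)$. Hence
\[
\kappa(d_n,xc_n)=\log(n/d_n)+(p-1)\log\log\log n+O(1).
\]
This tends to infinity and equals $(\gamma+o(1))\log\log n$. Substitute in \eqref{eq:Lcrit} and apply Theorem \ref{thm:uniform}. The same computation with $d_n=n$ shows that $\Lambda(n,c_n)\to1$.
\end{proof}

\subsection{The subcritical regime}
Let $\beta_p<0$, and suppose $d_n\to\infty$, $d_n\le n$ and $\log d_n/\log n\to\rho$. Take $(d,b)=(d_n,xb_n)$. Then $\kappa\to\infty$ and $\sigma\asymp L\sim\log n$. By Lemma \ref{lem:growth},
\[
\frac{\kappa+\log g_q}L\to1-\rho+\rho\min\{q(1-\beta),1\}.
\]
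Lemmas \ref{lem:poly}(iii) and \ref{lem:D} give $\vol\calP(d,b)\sim\DD(\rho)L^{p-1}/(p-1)!$. Since $g_p(d)\sim\qF d$,
\begin{equation}\label{eq:Lsub}
\Lambda(d_n,xb_n)\sim\vartheta_\rho\,x^{-\alpha}d_n/n.
\end{equation}
Moreover, $\wb F_p(k)\to\qF>0$ and $\vv\tau_{[p]}$ is finite. Therefore, in \eqref{eq:cluster}, as $d\to\infty$,
\begin{equation}\label{eq:shape}
d_{\rm TV}\big(J,\mathrm{Unif}[d]\big)\to0\qquad\text{and}\qquad\P\big(\calC^{(d)}=J+\vv\tau_{[p]}\big)\to1.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:meso}]
The first claim follows from \eqref{eq:Lsub} and Theorem \ref{thm:uniform}. For the second, let $H$ be bounded and Lipschitz, with $H(\vv x)=0$ for $\|\vv x\|_\infty\le\delta$, where $\delta<1$. Apply Theorem \ref{thm:approx} with $(d,b)=(d_n,b_n)$ and $\epsilon<\delta/4$. Put $\vv Z:=\sum_\ell z_\ell\mathbf 1_{\calC_\ell}$. When (b) and (c) hold,
\[
|H(\vv X_{d_n,1}/b_n)-H(\vv Z)|\le C_H\,\epsilon\,\ind{\max_\ell|z_\ell|>\delta/2}.
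\]
The last event has probability at most $(\delta/2)^{-\alpha}\Lambda$. Also, $\zeta$ has two or more points with probability $O(\Lambda^2)=o(\Lambda)$. Hence
\[
\Big|\E H(\vv X_{d_n,1}/b_n)-\Lambda\int\E H(z\mathbf 1_{\calC^{(d_n)}})\,\nu(dz)\Big|\le C_H\,\epsilon\Lambda+o(\Lambda),
\]
where $C_H$ does not depend on $\epsilon$. By \eqref{eq:shape}, the integral tends to $\int\E H(z\vv Q)\,\nu(dz)$. Use \eqref{eq:Lsub} and let $\epsilon\downarrow0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:PP}]
Denote the two point processes by $\xi_n$ and $\xi$. Let $f$ be bounded and Lipschitz, and vanish when $\|\vv x\|_\infty\le\delta<1$. Apply Theorem \ref{thm:approx} with $(d,b)=(n,b_n)$ and $\epsilon<\delta/4$. By \eqref{eq:Lsub}, $\Lambda\to\vartheta_1$, so the number of points of $\zeta$ is tight.

By \eqref{eq:shape}, $d_n\to\infty$ and $d_n=o(n)$, the following holds with probability tending to one: each $\calC_\ell$ lies in a single complete block, with index $j_\ell$, and the $j_\ell$ are distinct. When (c) also holds,
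\[
\Big|\xi_n(f)-\sum_\ell f(z_\ell\mathbf 1_{\calC_\ell},j_\ell/k_n)\Big|\le C_f\,\epsilon\,\#\{\ell:|z_\ell|>\delta/2\}.
\]
By \eqref{eq:shape}, the sum converges in distribution to $\xi(f)$. The count on the right is Poisson with a bounded mean that does not depend on $\epsilon$. Letting $\epsilon\downarrow0$ gives $\xi_n(f)\Rightarrow\xi(f)$.
\end{proof}

\subsection{Proofs of the corollaries}
\begin{proof}[Proof of Corollary \ref{coro:gap}]
Put $\varphi(m):=\P(M_m>b_n)$ and $\varphi(0):=0$. By stationarity,
\[
\varphi(m+d)-\varphi(m)=\P\Big(M_d>b_n,\ \max_{d<k\le d+m}|X_k|\le b_n\Big).
\]
Taking $d=1$ shows that $\varphi$ is concave. So, for $1\le d\le m$,
\[
\frac{\varphi(2m)-\varphi(m)}m\le\frac{\varphi(m+d)-\varphi(m)}d\le\frac{\varphi(m)}m .
\]
For $m=m_n$, both outer terms are asymptotic to $\vartheta_{\rho'}/n$ by Theorem \ref{thm:meso}. Take $d=1$ and $d=d_n$, and divide by $\varphi(d)/d$.
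\end{proof}

\begin{proof}[Proof of Corollary \ref{coro:AC}]
Suppose $d_n\ge\lceil n^\rho\rceil$ along a subsequence, for some $\rho\in(0,1)$. Apply Corollary \ref{coro:gap} with $m_n=\lceil\log n\rceil$ and with $m_n=\lceil n^\rho\rceil$. Given $|X_0|>b_n$, the first subsequent exceedance occurs between these two times with probability tending to $\vartheta_0-\vartheta_\rho>0$. So the condition fails.

Conversely, let $d=d_n$ satisfy $\log d_n=o(\log n)$. Replacing $x$ and $y$ by their minimum, we may assume $x=y$. Put $b:=xb_n$ and fix $m$. Let $T$ count the $k\in(d,2d]$ such that $|X_k|>b$ and $|X_j|\le b$ whenever $m\le|j-k|\le d$. Then
\[
\E T=d\,\P\Big(|X_0|>b,\ \max_{m\le|j|\le d}|X_j|\le b\Big).
\]
Apply Theorem \ref{thm:approx} to the pair $(3d,b)$ with $\epsilon<1/3$. By \eqref{eq:Lsub}, $\Lambda\sim3d\,\qF\P(|X_0|>b)\to0$. Suppose that (c) holds and that $\zeta$ has a single point $(z,\calC)$, with $|z|>1+2\epsilon$, $\calC\subset(d,2d]$ and $\diam\calC<m$. Then $T=|\calC|\le m$. By \eqref{eq:shape},
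\[
\E T\ge\tfrac13\Lambda(1+2\epsilon)^{-\alpha}\,\E\big[|\vv\tau_{[p]}|;\max\vv\tau_{[p]}<m\big]-o(\Lambda).
\]
Letting $n\to\infty$ and then $\epsilon\downarrow0$, we obtain
\[
\liminf_{n\to\infty}\P\Big(\max_{m\le|j|\le d}|X_j|\le b\Bigm||X_0|>b\Big)\ge\qF\,\E\big[|\vv\tau_{[p]}|;\max\vv\tau_{[p]}<m\big].
\]
The right side tends to one as $m\to\infty$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{coro:sums}]
Take $(d,b)=(n,a_n)$, so that $\kappa\to\infty$ and $\Lambda\to\lambda$. We first show that
\begin{equation}\label{eq:shape2}
\big(J/n,\ \diam\calC^{(n)}/n,\ \wb F_p(n)|\calC^{(n)}|\big)\Rightarrow(U,0,G),
\end{equation}
with $U$ uniform and independent of $G$. In both cases $\wb F_p$ is slowly varying, so $g_p(n)\sim n\wb F_p(n)$ and $J/n\Rightarrow U$. Let $G_n$ be the index of the first increment of $\vv\tau_{[p]}$ that exceeds $n$, and let $D_n$ be the sum of the earlier increments. Then $G_n$ is geometric with parameter $\wb F_p(n)$ and independent of $J$, and
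\[
\E D_n=\frac{g_p(n)-n\wb F_p(n)}{\wb F_p(n)}=o(n).
\]
On the event $\{J+D_n\le n\}$, whose probability tends to one, $\calC^{(n)}$ has $G_n$ points and diameter $D_n$. This proves \eqref{eq:shape2}.

Now let $f$ be bounded and Lipschitz, and vanish for $|z|\le\delta<1$. Take $\epsilon<\delta/4$. By Theorem \ref{thm:approx}, with probability tending to one,
\[
\wb F_p(n)\Big|\sum_{k\le n}f(X_k/a_n,k/n)-\sum_\ell\sum_{k\in\calC_\ell}f(z_\ell,k/n)\Big|\le C_f\,\epsilon\sum_{\ell:|z_\ell|>\delta/2}\wb F_p(n)|\calC_\ell| .
\]
The first claim follows from \eqref{eq:shape2} by letting $n\to\infty$ and then $\epsilon\downarrow0$.

For the partial sums, write $\sum_{k\le nt}X_k=\sum_Iy_I\,|R_I\cap[1,nt]|$. By Theorem \ref{thm:approx}(a) and \eqref{eq:shape2}, the normalized contribution of the active sets converges, in finite-dimensional distributions, to the limiting series restricted to $|z_\ell|>\epsilon$. As $\epsilon\downarrow0$, this converges to the full series.

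It remains to bound the contribution of the other sets. By Lemma \ref{lem:exc}, we may keep only those without an exceptional subset. These satisfy $v\ge v_0$ and $\bar s\in\calP_{\log v}$. Let $\Sigma$ be their normalized contribution. Put $r=1$ in case (P) and $r=2$ in case (S); in the latter case the sign products of distinct sets are orthogonal. With $h_p(n):=\sum_{k<n}u(k)^p$,
\[
\int|R_{[p]}\cap[n]|^r\,d\mu^{\otimes p}\le2n\,h_p(n)^{r-1}.
\]
The Mecke formula, Fatou's lemma, \eqref{eq:cov} and Lemma \ref{lem:poly}(ii) give
\[
\E|\Sigma|^r\le C\,\wb F_p(n)^r\,n\,h_p(n)^{r-1}b^{-\alpha}\sigma^{p-1}\int_{v_0}^\infty v^{-r/\alpha}(1+\log v)^{p-1}\,dv,
\]
with $C$ independent of $\epsilon$. We have $n\wb F_p(n)\le g_p(n)$, and $\wb F_p(n)h_p(n)\le1$ by \eqref{eq:last}. So the factor in front of the integral is at most $C\Lambda$. Since $r>\alpha$, the integral tends to zero as $\epsilon\downarrow0$.
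\end{proof}

\appendix
\section{Some estimates for renewals}\label{sec:renewal}
Put $h_q(d):=\sum_{k=0}^{d-1}u(k)^q$. The set $\vv\tau_{[q]}$ is a possibly terminating renewal set with renewal mass function $u^q$. Decomposing according to its last point in $\{0,\dots,m\}$ gives
\begin{equation}\label{eq:last}
\sum_{k=0}^m\wb F_q(k)\,u(m-k)^q=1,\qquad m\ge0.
\end{equation}

\begin{Lem}\label{lem:basic}
For all $q,d,k\in\N$,
\begin{gather*}
\mu^{\otimes q}(R_{[q]}\cap[d]\ne\emptyset)=g_q(d),\qquad\mu^{\otimes q}(\min R_{[q]}=k)=\wb F_q(k-1),\\
1\le g_q(d)\le g_{q+1}(d)\le\min\{d,w_dg_q(d)\},\qquad d\le g_q(d)h_q(d)\le2d.
\end{gather*}
\end{Lem}
\begin{proof}
The event that $k$ is the last point of $R_{[q]}$ in $[d]$ has measure $\wb F_q(d-k)$. Summing over $k$ gives the first identity, and taking differences in $d$ gives the second. Next, $\wb F_q\le\wb F_{q+1}\le1$ and $\wb F_q(0)=1$. If $R_{[q+1]}$ meets $[d]$, then so do $R_{[q]}$ and $R_{q+1}$, whence $g_{q+1}\le w_dg_q$. For the last two bounds, sum \eqref{eq:last} over $m<d$ and over $m\le2d-2$, respectively.
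\end{proof}

\begin{Lem}\label{lem:overlap}
For $1\le q<p$ put
\[
\Psi_q(d):=\int\Big(\int\ind{R_{[p]}\cap[d]\ne\emptyset}\,\mu(dR_{q+1})\cdots\mu(dR_p)\Big)^2\mu(dR_1)\cdots\mu(dR_q).
\]
Then $\Psi_q(d)\le32\,g_p(d)^2/g_q(d)$ for all $d\ge1$.
\end{Lem}
\begin{proof}
Consider $2p-q$ renewal sets. Let $D$ and $D'$ be the intersections with $[d]$ of two families of $p$ of them, the families having $q$ sets in common. Then $\Psi_q(d)$ is the measure of the event that $D$ and $D'$ are both nonempty. On this event, $\min D\le\max D'$ or $\min D'\le\max D$.

For $1\le k\le k'\le d$, the renewal property at $k$ and at $k'$ gives
\[
\mu^{\otimes(2p-q)}(\min D=k,\ \max D'=k')=\wb F_p(k-1)\,u(k'-k)^q\,\wb F_p(d-k').
\]
By symmetry,
\[
\Psi_q(d)\le2\sum_{i+j+l=d-1}\wb F_p(i)\,u(j)^q\,\wb F_p(l).
\]
Since $\Psi_q$ is nondecreasing, we may average this bound over the block lengths $d,\dots,2d-1$. This gives
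\[
\Psi_q(d)\le\frac2d\,g_p(2d)^2\,h_q(2d).
\]
Finally, $g_p(2d)\le2g_p(d)$, and $h_q(2d)\le4d/g_q(d)$ by Lemma \ref{lem:basic}.
\end{proof}

We shall use the strong renewal theorem
\begin{equation}\label{eq:SRT}
u(k)\sim\frac1{\Gamma(\beta)\Gamma(1-\beta)\,k\wb F(k)}.
\end{equation}
It holds under \eqref{eq:F} if $\beta>1/2$ \cite{GL}, and under \eqref{eq:power} if $\beta=1/2$ \cite[Theorem 1.5]{CD}. The results on regular variation used below are in \cite{BGT}.

\begin{Lem}\label{lem:growth}
As $d\to\infty$, we have $w_d\sim d\wb F(d)/(1-\beta)$, and the following hold.
\begin{enumerate}[(i)]
\item If $\beta_q>0$, then $g_q(d)\asymp w_d^q$.
\item If $\beta_q=0$, then $g_q(d)=d^{1+o(1)}$. If $\beta_p=0$ and \eqref{eq:power} holds, then $\wb F_p(d)\sim\mathsf c/\log d$.
\item If $\beta_q<0$, then $\sum_ku(k)^q<\infty$ and $\wb F_q(d)\to(\sum_ku(k)^q)^{-1}$.
\end{enumerate}
Consequently $\log g_q(d)/\log d\to\min\{q(1-\beta),1\}$. Moreover, for $1\le q<p$ and all $d\ge1$,
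\begin{equation}\label{eq:concave}
\log g_q(d)-\frac qp\log g_p(d)\ge c\,\chi(d)-C.
\end{equation}
\end{Lem}
\begin{proof}
The estimate for $w_d$ is Karamata's theorem. Part (i) is trivial for $q=1$. If $q\ge2$ and $\beta_q>0$, then $\beta>1/2$. So \eqref{eq:SRT} gives $h_q(d)\asymp d/w_d^q$, and Lemma \ref{lem:basic} gives (i).

We next show that $\sum_ku(k)^r<\infty$ for every real $r\ge2$ with $r>1/(1-\beta)$. Let $f(k):=F(\{k\})$ and $\hat f(z):=\sum_kf(k)z^k$, so that $\sum_ku(k)z^k=1/(1-\hat f(z))$. For $0<a<1$,
\[
|1-\hat f(ae^{it})|\ge\sum_kf(k)(1-a^k\cos kt)\ge\frac12\sum_kf(k)(1-\cos kt).
\]
By aperiodicity, the last sum is continuous and positive for $0<|t|\le\pi$. Near zero it is at least
\[
ct^2\sum_{k\le1/|t|}k^2f(k)\ge c\,\wb F(1/|t|).
\]
Put $r':=r/(r-1)$. Since $\beta r'<1$, the functions $1/(1-\hat f(ae^{it}))$ are bounded in $L^{r'}[-\pi,\pi]$, uniformly in $a$. The Hausdorff--Young inequality and $a\uparrow1$ give the claim.

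If $\beta_q\le0$, then $q\ge2$. Part (iii) follows from the claim and \eqref{eq:last}. If $\beta_q=0$, H\"older's inequality gives $h_q(d)\le C_rd^{1-q/r}$ for every $r>q$, so $g_q(d)=d^{1+o(1)}$. If $\beta_p=0$ and \eqref{eq:power} holds, then $\beta\ge1/2$, and \eqref{eq:SRT} gives $h_p(d)\sim\mathsf c^{-1}\log d$. By \eqref{eq:last}, the generating functions of $\wb F_p$ and $u^p$ have product $1/(1-z)$. Karamata's Tauberian theorem and the monotonicity of $\wb F_p$ complete the proof of (ii).

Finally we prove \eqref{eq:concave}. If $\beta_p\ge0$, then $\beta_q>0$, and by (i) the left side is at least $(q/p)\chi-C$. If $\beta_p<0$, then $\min\{q(1-\beta),1\}>q/p$. The left side is then at least $c\log d-C$, while $\chi\le p\log d$.
\end{proof}

\section{Two volume computations}

\begin{Lem}\label{lem:D}
Let $\beta_p<0$, $\rho\in[0,1]$ and $\Delta_\beta:=\{s\in\Delta:\max_is_i\le1-\beta\}$. Then
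\begin{multline*}
\big\{s:\ s_{[p]}=1,\ \ s_A\le1-\rho+\rho\min\{|A|(1-\beta),1\}\ \text{ for all }\emptyset\ne A\subsetneq[p]\big\}\\
=\Big\{s\in\Delta:\sum_i\min\{s_i,\rho(1-\beta)\}\ge\rho\Big\}=(1-\rho)\Delta+\rho\Delta_\beta .
\end{multline*}
This set has volume $\DD(\rho)/(p-1)!$. The function $\DD$ is positive, strictly decreasing and given by \eqref{eq:Dpoly}.
\end{Lem}
\begin{proof}
The case $\rho=0$ is clear, so let $\rho>0$ and put $a:=\rho(1-\beta)$. The constraints in the first set say that $s\in\Delta$ and that $s_A-a|A|\le1-\rho$ for all nonempty proper $A$. The latter inequality also holds for $A=\emptyset$ and, since $\beta_p<0$, for $A=[p]$. As
\[
\max_A(s_A-a|A|)=1-\sum_i\min\{s_i,a\},
\]
the first equality follows.

If $s$ lies in the second set, shrink the vector $(\min\{s_i,a\})_i$ to a vector $t$ with $t_{[p]}=\rho$. Then $t\in\rho\Delta_\beta$ and $s-t\in(1-\rho)\Delta$. The reverse inclusion is immediate. The volume is as stated by \eqref{eq:D} and $\vol\Delta=1/(p-1)!$.

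The set $\Delta_\beta$ has positive volume because $p(1-\beta)>1$. The convex bodies $(1-\rho)\Delta+\rho\Delta_\beta$ decrease with $\rho$. They do so strictly, since the maximum of $s_1$ on them is $1-\rho\beta$. Thus $\DD$ is positive and strictly decreasing.

For \eqref{eq:Dpoly}, split the event $\{\sum_i\min\{V_i,a\}<\rho\}$ according to $A:=\{i:V_i>a\}$. Necessarily $1\le q:=|A|<p$, and on this part the event reads $V_{A^c}<\rho-qa$. Apply inclusion--exclusion to the constraints $V_i\le a$, $i\notin A$. This gives
\[
1-\DD(\rho)=\sum_{\substack{A\subset E\subset[p]\\1\le|A|<p}}(-1)^{|E|-|A|}\,\P\big(V_i>a\text{ for all }i\in E,\ \ V_{A^c}<\rho-|A|a\big).
\]
Let $m:=|E|$, and subtract $a$ from the coordinates in $E$. The total becomes $1-\rho+\rho\beta_m$, and the coordinates in $A^c$ must now have sum less than $\rho\beta_m$. So the probability vanishes unless $\beta_m>0$. In that case, the binomial formula for the $\mathrm{Beta}(p-q,q)$ distribution function shows that it equals
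\[
\sum_{l=0}^{q-1}\binom{p-1}l(1-\rho)^l(\rho\beta_m)^{p-1-l}.
\]
There are $\binom pm\binom mq$ pairs $(A,E)$ of the given sizes, and
\[
\sum_{q=l+1}^m(-1)^{m-q}\binom mq=(-1)^{m-1-l}\binom{m-1}l .
\]
This proves \eqref{eq:Dpoly}.
\end{proof}

\begin{Rem}
At $\rho=1$, formula \eqref{eq:Dpoly} becomes $\sum_{m\ge0:\,\beta_m>0}(-1)^m\binom pm\beta_m^{p-1}$. The $p$-th difference of a polynomial of degree $p-1$ vanishes, so this equals
\[
\sum_{m\le p:\,\beta_m<0}(-1)^{p-m}\binom pm(-\beta_m)^{p-1},
\]
the constant found by Bai and Wang. Thus the mesoscopic index is the volume along the Minkowski interpolation between the polytopes that give $\vartheta$ and $\theta$. By the Brunn--Minkowski inequality, $\rho\mapsto\vartheta_\rho^{1/(p-1)}$ is concave.
\end{Rem}

The next computation is the classical one for the difference of two simplices \cite{RS}.

\begin{Lem}\label{lem:RS}
For $\kappa,\chi\ge0$,
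\[
\vol\{z:\ z_{[p]}=\kappa-\chi,\ \ z_A\le\kappa\ \text{ for all }\emptyset\ne A\subsetneq[p]\}=\frac1{(p-1)!}\sum_{j=0}^{p-1}\binom{p-1}j^2\kappa^j\chi^{p-1-j}.
\]
\end{Lem}
\begin{proof}
The constraints with $p\notin A$ say that $\sum_{i<p}z_i^+\le\kappa$. Those with $p\in A$ are equivalent to $z_{A^c}\ge-\chi$, and so say that $\sum_{i<p}z_i^-\le\chi$. In an orthant of $\R^{p-1}$ with $j$ positive coordinates, this region has volume $\kappa^j\chi^{p-1-j}/(j!\,(p-1-j)!)$. There are $\binom{p-1}j$ such orthants.
\end{proof}

\begin{thebibliography}{99}
\bibitem{BKW} S. Bai, R. Kulik and Y. Wang. A remarkable example on clustering of extremes for regularly-varying stochastic processes. arXiv:2409.17966, 2024.
\bibitem{BOW} S. Bai, T. Owada and Y. Wang. A functional non-central limit theorem for multiple-stable processes with long-range dependence. \emph{Stochastic Process. Appl.} 130, 2020.
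\bibitem{BWtail} S. Bai and Y. Wang. Tail processes for stable-regenerative multiple-stable model. \emph{Bernoulli} 29, 2023.
\bibitem{BWphase} S. Bai and Y. Wang. Phase transition for extremes of a family of stationary multiple-stable processes. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 60, 2024.
\bibitem{BS} B. Basrak and J. Segers. Regularly varying multivariate time series. \emph{Stochastic Process. Appl.} 119, 2009.
\bibitem{BGT} N. H. Bingham, C. M. Goldie and J. L. Teugels. \emph{Regular Variation}. Cambridge University Press, 1987.
\bibitem{CD} F. Caravenna and R. Doney. Local large deviations and the strong renewal theorem. \emph{Electron. J. Probab.} 24, 2019.
\bibitem{DST} L. Decreusefond, M. Schulte and C. Th\"ale. Functional Poisson approximation in Kantorovich--Rubinstein distance with applications to U-statistics and stochastic geometry. \emph{Ann. Probab.} 44, 2016.
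\bibitem{GL} A. Garsia and J. Lamperti. A discrete renewal theorem with infinite mean. \emph{Comment. Math. Helv.} 37, 1962/63.
\bibitem{JLR} S. Janson, T. {\L}uczak and A. Ruci\'nski. \emph{Random Graphs}. Wiley, 2000.
\bibitem{KS} R. Kulik and P. Soulier. \emph{Heavy-Tailed Time Series}. Springer, 2020.
\bibitem{RS} C. A. Rogers and G. C. Shephard. The difference body of a convex body. \emph{Arch. Math.} 8, 1957.
\bibitem{SS} G. Samorodnitsky and J. Szulga. An asymptotic evaluation of the tail of a multiple symmetric $\alpha$-stable integral. \emph{Ann. Probab.} 17, 1989.
\end{thebibliography}

\end{document}
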